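# Exact Onsager Form and Critical Behavior of the AC Susceptibilities of a Kinetic Ising Metamagnet on the Bethe Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex staggered and direct susceptibilities of a spin-1/2 Ising metamagnet in a uniform field are derived from the Glauber master equation on a Bethe lattice of any coordination number $q\ge3$, with no closure approximation. In every locally stable state the susceptibility matrix equals $\beta[H+i\omega\Lambda(i\omega)]^{-1}$. Here $H$ is the Hessian of the Bethe free energy and $\Lambda$ is an inverse Onsager matrix given by a variational formula. We prove that $\Lambda$ stays bounded, positive and continuous up to and including all critical, multicritical and spinodal points. Earlier treatments had to assume this regularity. It follows that exactly one mode slows down. Its dynamic exponents and amplitude ratios are obtained for both susceptibilities, on both sides of the Néel line and at the tricritical point. The same formula gives the thermodynamic limit for finite random lattices.

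## 1. Introduction

The AC susceptibility is the standard probe of magnetic relaxation near a phase transition. It is often calculated by combining an equilibrium free energy with Onsager's linear law, in which a few order parameters relax at rates fixed by phenomenological coefficients. Barry treated the Ising ferromagnet in this way [1], and Barry and Harrington treated the antiferromagnet with Bethe statics [2]. Gulpinar and Vatansever [3] applied the method to a mean-field metamagnet. They found the low-frequency exponents $-1$ and $-2$ for the staggered dispersion and absorption, and closed by noting that the weak temperature dependence of their rate coefficients was an untested assumption. The method also assumes that no variable other than the two magnetizations becomes slow.

Microscopic work has not settled these assumptions for a metamagnet of finite coordination number. Kikuchi [4] found finite diagonal coefficients and a vanishing off-diagonal one at an order–disorder transition, but within the path probability approximation. Semerjian and Weigt [5] obtained classical slowing down for the Bethe lattice ferromagnet from approximate closures of the Glauber dynamics [6].

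On the rigorous side, the relaxation time is known to be at least of the order of the susceptibility [7]. The spectral gap on trees was studied in Refs. [8,9], but it can stay positive where the response to a uniform or staggered field diverges. Upper bounds on mixing times are available up to the zero-field critical point [10], at the tree uniqueness threshold [11,12], and well inside an ordered phase [13]. They do not determine the AC response.

Metamagnets are a demanding case. Their competing couplings produce a Néel line in nonzero field, first-order transitions and multicritical points [14]. This structure lies below the zero-field critical temperature, where estimates that are uniform over all external fields break down.

The purpose of this paper is to prove, for Glauber dynamics on the Bethe lattice, the exact relation

$$\chi(\omega)=\beta\,[H+i\omega\Lambda(i\omega)]^{-1},$$

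and to show that $\Lambda$ has no critical singularity that could alter the exponents. To our knowledge this is the first derivation of the critical AC response of a finite-coordination metamagnet that involves no approximation. Section 2 gives the static susceptibilities. Section 3 derives the dynamic ones, the main step being a lower bound on the dissipation of extensive observables that is uniform through the transition. Section 4 gives the critical behavior and the extension to finite random lattices.

## 2. Derivation of the Static Susceptibilities

Let $z\ge1$, $z'\ge0$ and $q=z+z'\ge3$. We regard the Bethe lattice as the Cayley graph of the free product of $q$ copies of $\mathbb Z_2$. The bonds of $z$ generators are antiferromagnetic, with $K_{xy}=-\beta J<0$. The others are ferromagnetic, with $K_{xy}=\beta J'>0$. The sublattice sign $\epsilon_x=\pm1$ changes precisely across antiferromagnetic bonds, and

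$$-\beta\mathcal H=\sum_{\langle xy\rangle}K_{xy}\sigma_x\sigma_y+\beta\sum_x(B+\epsilon_xB_s)\sigma_x,\qquad \sigma_x=\pm1. \tag{1}$$

The layered cubic model of Ref. [3] has $z=2$, $z'=4$. For a vector $b=(b_t,b_s)$ we write $b_x=b_t+\epsilon_xb_s$.

The subgroup $\Gamma$ that preserves $\epsilon$ acts freely, with a unit cell $\{o,o'\}$ containing one site of each sublattice. Sums per site, over sites $x$ or over finite subtrees (connected sets) $S$, are defined by

$$\sum\nolimits^*_x f(x)=\tfrac12[f(o)+f(o')],\qquad \sum\nolimits^*_Sf(S)=\sum\nolimits^*_x\sum_{S\ni x}\frac{f(S)}{|S|}.$$

Replacing group elements by their inverses gives, for $\Gamma$-invariant summable $f$,

$$\sum\nolimits^*_x\sum_yf(x,y)=\sum\nolimits^*_y\sum_xf(x,y),\qquad \sum\nolimits^*_x\sum_Sf(x,S)=\sum\nolimits^*_S\sum_xf(x,S). \tag{2}$$

A *state* is a value of $\beta$ together with $m=(m_t,m_s)$ such that $|m_x|<1$. Let $\pi_x$ be the one-spin law with mean $m_x$. Let $\pi_{xy}\propto\exp(K_{xy}\sigma_x\sigma_y+u_{xy}\sigma_x+u_{yx}\sigma_y)$ be the unique bond law of this form with marginals $\pi_x,\pi_y$. These laws define a Markov chain $\mu$ on the tree. We write $\mathsf E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for its expectation, inner product and norm.

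The chain $\mu$ is a Gibbs measure of (1) for the fields $\beta(B+\epsilon_xB_s)=\sum_{y\sim x}u_{xy}-(q-1)\operatorname{artanh}m_x$. Equivalently, $\beta(B,B_s)=\nabla_m\Phi$, where

$$\Phi=\sum\nolimits^*_x\Big[\mathsf E\ln\pi_x+\frac12\sum_{y\sim x}\mathsf E\Big(\ln\frac{\pi_{xy}}{\pi_x\pi_y}-K_{xy}\sigma_x\sigma_y\Big)\Big] \tag{3}$$

is the Bethe free energy.

Put $v_x=1-m_x^2$, and let $r_{xy}$ be the correlation coefficient of $\sigma_x$ and $\sigma_y$. It is multiplicative along paths and has the sign of $\epsilon_x\epsilon_y$. Differentiating the fields shows that the Hessian $H$ of $\Phi$ acts as $(Hb)_x=\sum_yQ_{xy}b_y$, where the nonzero entries of $Q$ are

$$Q_{xx}=\frac1{v_x}\Big(1+\sum_{y\sim x}\frac{r_{xy}^2}{1-r_{xy}^2}\Big),\qquad Q_{xy}=-\frac{r_{xy}}{(1-r_{xy}^2)\sqrt{v_xv_y}}\quad(y\sim x). \tag{4}$$

Direct multiplication shows that $Q$ inverts the covariance matrix $\sqrt{v_xv_y}\,r_{xy}$.

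We call a state *stable* if $H\ge0$, *strictly stable* if $H>0$, and *marginal* if it is stable with $\det H=0$. All equilibrium and metastable phases are stable. Critical, multicritical and spinodal points are marginal. Unless stated otherwise, constants $C,c>0$ are uniform on compact sets of stable states, **marginal ones included**.

For a directed bond $(p,x)$, cutting the bond leaves a branch $V\ni x$ and a branch $U\ni p$. Let $\partial_\ell$ be the set of sites of $V$ at distance $\ell\ge1$ from $x$, and put

$$\xi=\sigma_x-\mathsf E[\sigma_x|\sigma_p],\qquad \psi=\mathsf E[\xi\,|\,\sigma_p,\sigma_{\partial_\ell}].$$

**Lemma 1.** *In a stable state the following hold.*

*(a) $\sum_{y:\,d(x,y)=n}|r_{xy}|\le C$. In a strictly stable state this sum decays exponentially in $n$, and the static susceptibility matrix $\beta\sum_y\operatorname{Cov}(\sigma_x,\sigma_y)b_y$ is $\beta H^{-1}$.*

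*(b) In a marginal state $\ker H$ is spanned by one unit vector $n^c$, and $n^c_s>|n^c_t|$.*

*(c) $\mathsf E[\psi^2|\sigma_p]\le\delta_\ell\,\mathsf E[\xi^2|\sigma_p]$, with $\delta_\ell=Ce^{-c\ell}$.*

The proof is in Appendix A.

In a paramagnetic state ($m_s=0$) the cross-ratio of $\pi_{xy}$ is $e^{4K_{xy}}$. This gives $(1+r)/(1-r)=[m_t^2+ve^{4K}]^{1/2}$ on each bond, with $v=1-m_t^2$. Call this number $w<1$ on antiferromagnetic bonds and $w'>1$ on ferromagnetic ones. Then $H_{st}=0$ and

$$H_{ss}=\frac{zw+z'/w'-q+2}{2v},\qquad H_{tt}=\frac{z/w+z'/w'-q+2}{2v}>H_{ss}. \tag{5}$$

The Néel line is $H_{ss}=0$. The numerator of $H_{ss}$ has a positive derivative with respect to $m_t^2$. Hence, with subscripts denoting derivatives, the ratio

$$\rho=\Phi_{sst}/\Phi_{tt}$$

is nonzero at every point of this line with $B\neq0$.

Near a point of the line, with $B_s=0$, eliminate $m_t$ using $\Phi_t=\beta B$. This leaves an even analytic Landau function $\Psi(m_s)$ with

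$$\Psi'(m_s)=m_s\,(\alpha+u_2m_s^2+u_3m_s^4+\cdots), \tag{6}$$

where $\alpha$ is $H_{ss}$ on the paramagnetic branch. We say that the point has *order $k$* if the first nonzero $u_j$ there is $u_k>0$. Ordinary critical points have $k=2$, and tricritical points have $k=3$.

Both cases occur. At $B=0$ the same computation gives

$$\Psi''=\frac{2-q+\sum_{y\sim x}[m_s^2+(1-m_s^2)e^{4|K_{xy}|}]^{-1/2}}{2(1-m_s^2)}.$$

Thus $u_2>0$ at the Néel point, and $k=2$ for all small $B$.

Next let $z,z'\to\infty$ with $zJ$ and $z'J'$ fixed, and put $\eta=z'J'/(zJ)$. Then $\Phi$ converges with all derivatives to the mean-field free energy. On the mean-field Néel line $u_2=(1-3\eta m_t^2)/(3v^3)$, and $u_3=2(5\eta-3)/(45v^5)$ at the zero of $u_2$, in agreement with Ref. [14]. The zero is simple. A point with $k=3$ therefore exists for $\eta>3/5$ and all sufficiently large $z,z'$.

## 3. Derivation of the Non-equilibrium Susceptibilities

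Each spin is resampled at unit rate from its conditional law. The generator is

$$L=-\sum_xD_x,\qquad D_xf=f-\mathsf E[f\,|\,\sigma_y,\ y\ne x].$$

Each $D_x$ is an orthogonal projection, and $P_t=e^{tL}$ is reversible with respect to $\mu$.

### 3.1. Separation of slow and fast variables

Write $\mathsf E_S=\mathsf E[\,\cdot\,|\sigma_S]$. Let $W_{\{x\}}$ be the span of $\sigma_x-m_x$. For a finite subtree with $|S|\ge2$, let $W_S$ consist of the functions $f$ of $\sigma_S$ such that $\mathsf E_{S\setminus\{y\}}f=0$ for every leaf $y$ of $S$. These spaces give a tree version of the Hoeffding–Efron–Stein decomposition [15]. Related expansions for broadcast processes appear in Ref. [16].

**Lemma 2.** *If $|S|\ge2$, $f\in W_S$, and a finite or infinite subtree $Z$ does not contain $S$, then $\mathsf E_Zf=0$. Distinct spaces $W_S,W_{S'}$ are orthogonal unless both $S$ and $S'$ are single sites. Every local function is uniquely a constant plus a finite sum $\sum_Sf_S$ with $f_S\in W_S$.*

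*Proof.* Let $S_0=S\cap Z$, or the site of $S$ closest to $Z$ if the intersection is empty. The Markov property gives $\mathsf E_Zf=\mathsf E_Z\mathsf E_{S_0}f$. The proper subtree $S_0$ misses a leaf of $S$, so $\mathsf E_{S_0}f=0$. Orthogonality follows.

The functions of $\sigma_S$ are spanned by $W_S$ and the functions of the $\sigma_{S\setminus\{y\}}$, so the expansion exists by induction. It is unique by orthogonality and the linear independence of the spins. ∎

An *extensive observable* is a $\Gamma$-covariant family $F=(F_S)$ with $F_S\in W_S$ and $F_S=0$ for large $|S|$. It stands for the formal sum $\sum_SF_S$. Its linear part is $F_{\{x\}}=a_x(\sigma_x-m_x)$, which defines $a(F)\in\mathbb R^2$. With $D_xF=\sum_{S\ni x}D_xF_S$, put

$$\mathcal E(F)=\sum\nolimits^*_x\|D_xF\|^2,\qquad \mathcal N(F)=\sum\nolimits^*_{|S|\ge2}\|F_S\|^2. \tag{7}$$

The same letters denote the associated bilinear forms.

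**Proposition 3.** *In every stable state, and for every extensive observable,*

$$|a(F)|^2+\mathcal N(F)\le C\,\mathcal E(F). \tag{8}$$

The proof adapts the block argument of Martinelli, Sinclair and Weitz [9]. Their inequality concerns functions on a finite tree. It does not carry over to sums per site by a volume limit, because the boundary of a tree is a finite fraction of it. The decomposition of Lemma 2 removes this obstacle.

*Proof. Step 1: subtrees with at least three sites.* Fix a directed bond $(p,x)$. Let $Y$ be the sum of the $F_S$ over those $S$ with $|S|\ge3$ in which $x$ is a leaf attached to $p$.

The function $Y$ depends only on $\sigma_U$ and $\sigma_x$, and $\mathsf E_UY=0$. Hence $Y=\Delta(\sigma_U)\,\xi$ for some function $\Delta$. Lemma 2 also gives $\mathsf E_{\{p,x\}}Y=0$, so $\mathsf E[\Delta|\sigma_p]=0$.

Let $I$ be the set of sites of $V$ at distance less than $\ell$ from $x$, and put $Y'=\mathsf E[Y|\sigma_{I^c}]=\Delta\psi$. By Lemma 1(c), $\|Y'\|^2\le\delta_\ell\|Y\|^2$. By orthogonality,

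$$\|Y\|^2=\sum_S\langle F_S,Y-Y'\rangle+\sum_S\langle F_S,Y'\rangle. \tag{9}$$

Only subtrees meeting $I$ contribute to the first sum. With $F_I=\sum_{S\cap I\neq\emptyset}F_S$, that sum equals $\langle F_I-\mathsf E[F_I|\sigma_{I^c}],Y\rangle$. The Poincaré inequality in the finite block $I$ bounds it by

$$\Big(C_\ell\sum_{y\in I}\|D_yF\|^2\Big)^{1/2}\|Y\|.$$

For the second sum we use three facts:

- $\mathsf E_UY'=0$, because $\mathsf E[\psi|\sigma_p]=0$.
- $\mathsf E_{V\cup\{p\}}Y'=0$, because $\mathsf E[\Delta|\sigma_p]=0$.
- $Y'$ depends only on the spins of the subtree $U\cup I\cup\partial_\ell$.

A contributing $S$ must therefore contain $x$, $p$ and another site of $U$, and $S\cap V$ must lie within distance $\ell$ of $x$. Call this family $\mathcal S_{px}$. In particular, no linear term contributes. The Cauchy–Schwarz inequality in (9) now yields

$$\|Y\|^2\le2C_\ell\sum_{y\in I}\|D_yF\|^2+2\delta_\ell\sum_{S\in\mathcal S_{px}}\|F_S\|^2. \tag{10}$$

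Let $l(S)$ be the number of leaves of $S$. Prune $S$ repeatedly by removing all its leaves. Pruning never increases the number of leaves, so each round removes at most $l(S)$ bonds. If $S\in\mathcal S_{px}$, the bond $px$ disappears within $\ell+1$ rounds. Thus $S$ belongs to at most $2(\ell+1)l(S)$ of the families $\mathcal S_{px}$.

Apply $\sum^*_x\sum_{p\sim x}$ to (10) and use (2). For the finite quantity $\mathcal L=\sum^*_{|S|\ge3}l(S)\|F_S\|^2$ this gives

$$\mathcal L\le C'_\ell\,\mathcal E(F)+4(\ell+1)\delta_\ell\,\mathcal L.$$

Choose $\ell$ with $4(\ell+1)\delta_\ell\le\frac12$. Then $\mathcal L\le C\mathcal E(F)$.

*Step 2: sites and bonds.* Let $Z_x$ be the star formed by $x$ and its neighbors. By the Markov property $\mathsf E_{Z_x}$ commutes with $D_x$. Lemma 2 then gives $\mathsf E_{Z_x}D_xF=\sum_{x\in S\subset Z_x}D_xF_S$, and so

$$\Big\|D_x\Big(F_{\{x\}}+\sum_{y\sim x}F_{\{x,y\}}\Big)\Big\|\le\|D_xF\|+\Big(\sum_{S\subset Z_x,\,|S|\ge3}\|F_S\|^2\Big)^{1/2}. \tag{11}$$

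Each $W_{\{x,y\}}$ is spanned by one function of the form $\sigma_x\sigma_y$ plus an affine function. If the left side of (11) vanishes, the sum inside it does not depend on $\sigma_x$. This forces first all $F_{\{x,y\}}$, and then $F_{\{x\}}$, to vanish.

By finite dimensionality and compactness, the square of the left side is therefore at least $c\,(a_x^2+\sum_y\|F_{\{x,y\}}\|^2)$. Averaging over $x$ and using Step 1 proves (8). ∎

### 3.2. The rate coefficients

For $\zeta\ge0$ define a symmetric $2\times2$ matrix by

$$b\cdot\Lambda(\zeta)b=\sup_F\,\big[\,2\,b\cdot a(F)-\mathcal E(F)-\zeta\mathcal N(F)\big]. \tag{12}$$

This resembles the variational formulas for transport coefficients of lattice gases [17].

Let $\Lambda_R$ be the same supremum restricted to $F_S=0$ for $|S|>R$. It is a finite-dimensional problem. In particular $\Lambda_1=\gamma_\infty^{-1}$, where $b\cdot\gamma_\infty b=\sum^*_xb_x^2\|D_x\sigma_x\|^2$ defines the matrix of bare flip rates. Note that $\gamma_\infty\le1$.

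**Theorem 1.** *For every stable state there is a positive semidefinite matrix measure $\Omega$ on an interval $[0,\theta_0]$, with $\theta_0$ uniform on compact sets, such that*

$$\Lambda(\zeta)=\int_0^{\theta_0}\frac{\Omega(d\theta)}{1+\zeta\theta},\qquad \gamma_\infty^{-1}\le\Lambda(0)\le C. \tag{13}$$

*For $\zeta\ge0$ one has $(1-C/R)\Lambda\le\Lambda_R\le\Lambda$. The function (13) is jointly continuous in the state and in $\zeta\in\mathbb C\setminus(-\infty,-1/\theta_0]$. It is diagonal when $m_s=0$.*

*Proof.* Let $\mathcal F$ be the completion of the extensive observables in the norm $\mathcal E^{1/2}$. By (8), there are $G_b\in\mathcal F$ and a self-adjoint operator $0\le\mathcal T\le\theta_0$ on $\mathcal F$ such that

$$b\cdot a(F)=\mathcal E(G_b,F),\qquad \mathcal N(F,F')=\mathcal E(F,\mathcal TF').$$

The maximizer of (12) in $\mathcal F$ is $G=(1+\zeta\mathcal T)^{-1}G_b$. It is characterized by

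$$(\mathcal E+\zeta\mathcal N)(G,F)=b\cdot a(F)\quad\text{for all }F,\qquad\text{and it satisfies}\quad a(G)=\Lambda(\zeta)b. \tag{14}$$

The spectral theorem for $\mathcal T$ gives the integral in (13). The upper bound in (13) follows from (8), and the lower bound from $\Lambda\ge\Lambda_1$.

For the truncation estimate we use a cutoff identity of IMS type [18]. The function $D_xF_S$ depends only on the spins of $S\cup Z_x$. By Lemma 2, $\langle D_xF_S,D_xF_{S'}\rangle$ therefore vanishes unless $S$ and $S'$ both contain $x$ and agree outside $Z_x$. Given $x$ and $S$, this leaves at most $2^q$ sets $S'$, each with $\big||S|-|S'|\big|\le q$.

For $R\ge2$, let $\varphi$ equal $1$ on $[1,R/2]$, decrease linearly to $0$ at $R$, and vanish afterwards. Put $(\varphi F)_S=\varphi(|S|)F_S$. Then

$$\mathcal E(\varphi F)-\mathcal E(F,\varphi^2F)=-\frac12\sum\nolimits^*_x\sum_{S,S'\ni x}\big[\varphi(|S|)-\varphi(|S'|)\big]^2\langle D_xF_S,D_xF_{S'}\rangle .$$

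The modulus of the right side is at most

$$CR^{-2}\sum\nolimits^*_{|S|\le R+q}|S|\,\|F_S\|^2\le CR^{-1}\mathcal E(F).$$

By (8) the finite-rank map $F\mapsto\varphi F$ is continuous, so this bound extends to $\mathcal F$. Apply it to $G$. Since $\mathcal N(\varphi G)=\mathcal N(G,\varphi^2G)$ and $a(\varphi G)=a(\varphi^2G)=a(G)$, Eq. (14) gives

$$(\mathcal E+\zeta\mathcal N)(\varphi G)\le(1+C/R)\,b\cdot\Lambda b.$$

Using $\varphi G$ as a trial observable proves $\Lambda_R\ge(1-C/R)\Lambda$.

Each $\Lambda_R(\zeta)$ is continuous in the state, and hence so is the locally uniform limit $\Lambda(\zeta)$ for $\zeta\ge0$. The functions $(1+\zeta\theta)^{-1}$ span a dense subspace of $C[0,\theta_0]$. Thus $\Omega$ is weakly continuous, which gives joint continuity for complex $\zeta$.

Finally, if $m_s=0$, exchanging the sublattices preserves $\mathcal E$ and $\mathcal N$ and reverses $a_s$. Hence $\Lambda_{st}=0$. ∎

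### 3.3. The AC susceptibility matrix

Start from $\mu$ and add a small field $h(t)b'_x$. To first order the generator changes by $\beta h(t)\sum_xb'_x\operatorname{Cov}(\sigma_x,\cdot\,|\,\sigma_y,y\ne x)$. Duhamel's formula gives $\delta m(t)=\int_0^t\mathcal R(t-t')b'\,h(t')\,dt'$, with

$$b\cdot\mathcal R(t)b'=\beta\sum\nolimits^*_yb_y\sum_xb'_x\langle D_x\sigma_x,D_xP_t\sigma_y\rangle. \tag{15}$$

The AC susceptibility is

$$\chi(\omega)=\chi'-i\chi''=\int_0^\infty\mathcal R(t)e^{-i\omega t}dt.$$

Its diagonal entries are the direct susceptibility $\chi_t$ and the staggered susceptibility $\chi_s$.

**Theorem 2.** *In every strictly stable state and at every real frequency,*

$$\chi(\omega)=\beta\,[H+i\omega\Lambda(i\omega)]^{-1}. \tag{16}$$

*Proof.* We use the Hilbert space of fluctuations [17] and a projection of Mori's type [19]. Constants in this proof may depend on the state.

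Let $\mathcal D$ be the space of functions that can be approximated uniformly by functions of the spins within distance $n$ of $o$, with an error decaying faster than every exponential in $n$. Give it the topology of the corresponding exponentially weighted norms. Local functions are dense in $\mathcal D$. By the finite speed of propagation [20], $L$ and $P_t$ act continuously on $\mathcal D$, and $t\mapsto P_tf$ is differentiable there. Put

$$\langle\!\langle f,f'\rangle\!\rangle=\tfrac12\sum_{g\in\Gamma}\operatorname{Cov}(f,gf').$$

Suppose $f$ and $f'$ are supported in balls of radii $n$ and $n'$. When the translated balls are disjoint, the covariance is at most $\|f\|_\infty\|f'\|_\infty|r_{xy}|$, where $x,y$ are their closest sites. Lemma 1(a) then bounds the sum by $Cq^{n+n'}\|f\|_\infty\|f'\|_\infty$. The form is therefore continuous on $\mathcal D$.

A local function $f$ defines an extensive observable by $F_S=\sum_g(gf)_S$, and every extensive observable arises in this way. Lemmas 1(a) and 2, together with (2), give

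$$\langle\!\langle f,f'\rangle\!\rangle=a(F)\cdot H^{-1}a(F')+\mathcal N(F,F'),\qquad -\langle\!\langle f,Lf'\rangle\!\rangle=\mathcal E(F,F'). \tag{17}$$

Both forms are nonnegative, on $\mathcal D$ as well by continuity. Together with reversibility, this shows that $P_t$ extends to a self-adjoint contraction semigroup $e^{-tA}$ on the Hilbert space defined by the first form.

The invariant subspace $\mathcal D$ is a core for $A$, and hence so are the local functions. The quadratic form of $A$ is therefore the closure of $\mathcal E$. By (8) its domain is $\mathcal F$, and $A$ has a positive gap.

Let $M_b$ be the linear observable with $a(M_b)=b$. Equation (15) reads

$$b'\cdot\mathcal R(t)b=\beta\langle\!\langle M_{b'},Ae^{-tA}M_b\rangle\!\rangle.$$

For $\zeta>0$ put $G=(A+\zeta)^{-1}M_b$ and $y=H^{-1}(b-\zeta a(G))$. By (17), the resolvent equation is

$$(\mathcal E+\zeta\mathcal N)(G,F)=y\cdot a(F)\qquad\text{for all }F\in\mathcal F.$$

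Comparison with (14) gives $a(G)=\Lambda(\zeta)y$, and so $[H+\zeta\Lambda(\zeta)]y=b$.

The Laplace transform of $b'\cdot\mathcal R(t)b$ is $\beta\langle\!\langle M_{b'},M_b-\zeta G\rangle\!\rangle=\beta\,b'\cdot y$. Analytic continuation to $\zeta=i\omega$ proves (16). ∎

The proof also shows that $\mathcal R(t)=\beta\int_0^\infty e^{-\lambda t}\nu(d\lambda)$ for a positive semidefinite matrix measure $\nu$ of total mass $\gamma_\infty$, and that

$$\int_0^\infty\frac{\nu(d\lambda)}{\lambda+\zeta}=[H+\zeta\Lambda(\zeta)]^{-1}. \tag{18}$$

## 4. Results

Equation (16) has the structure of the susceptibilities of Ref. [3], with $\Lambda(i\omega)^{-1}$ in place of the constant Onsager matrix. By Theorem 1, the diagonal entries of $\Lambda(0)^{-1}$ tend to finite nonzero values on the Néel line, the same from both sides. The off-diagonal entry tends to zero. For the present model this proves the behavior that Kikuchi found approximately [4].

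**Theorem 3.** *Let a strictly stable state approach any marginal state, and let $\kappa\to0$ be the lowest eigenvalue of $H$. Put $\gamma_c=[n^c\cdot\Lambda(0)n^c]^{-1}\in(0,1]$, evaluated at the marginal state. Then, for all real $\omega$,*

$$\chi(\omega)=\frac{\beta\gamma\tau\,nn^{\mathsf T}}{1+i\omega\tau}+\chi^{\rm reg}(\omega),\qquad \tau\sim\frac1{\gamma_c\kappa},\quad \gamma\to\gamma_c,\quad n\to n^c. \tag{19}$$

*The remainder contains only relaxation times below a fixed constant. In particular $|\chi^{\rm reg}(\omega)|\le C$ and $|\chi^{\rm reg}(\omega)-\chi^{\rm reg}(0)|\le C|\omega|$.*

*Proof.* Put $N(\lambda)=H-\lambda\Lambda(-\lambda)$. For $0\le\lambda\le1/(2\theta_0)$, Eq. (13) gives

$$1\le-N'(\lambda)=\int\frac{\Omega(d\theta)}{(1-\lambda\theta)^2}\le C.$$

Both eigenvalues of $N(\lambda)$ therefore decrease at rates between $1$ and $C$. By Lemma 1(b), the larger eigenvalue of $H$ stays away from zero. Hence there is a fixed $\lambda_0>0$ such that $\det N$ has exactly one zero $1/\tau$ in $[0,\lambda_0]$. This zero is simple, and $1/\tau\le\kappa$.

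By (18) and Stieltjes inversion, $\nu$ has a single atom in $[0,\lambda_0)$ and no other mass there. The atom is $\gamma\,nn^{\mathsf T}$, where $n$ is a unit null vector of $N(1/\tau)$ and $\gamma^{-1}=-n\cdot N'(1/\tau)n$.

The limits of $n$ and $\gamma$ follow from the continuity in Theorem 1. By first-order perturbation theory, the lowest eigenvalue of $N(\lambda)$ is $\kappa-\lambda(\gamma_c^{-1}+o(1))$ for $0\le\lambda\le\kappa$. This gives $\tau$. The remainder is $\beta\int_{\lambda\ge\lambda_0}\nu(d\lambda)/(\lambda+i\omega)$, and the mass of $\nu$ is bounded. ∎

Since $n^c_s\ne0$, the staggered response is asymptotically a single Debye term at every marginal state:

$$\chi_s(\omega)=\frac{\chi_s(0)}{1+i\omega\tau}+O(1)\quad\text{uniformly in }\omega,\qquad \tau\sim\frac{\chi_s(0)}{\beta\gamma_c(n_s^c)^2}. \tag{20}$$

This covers spinodals and critical points inside the ordered phase, as well as the Néel line.

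Now cross the Néel line at a point of order $k$, along a smooth path in the $(T,B)$ plane on which $\alpha$ has a simple zero. Every isothermal path with $B\ne0$ qualifies, since $d\alpha/dB=\beta\rho\neq0$. So does a constant-field path that is not tangent to the line, and then $\alpha\propto T-T_N$. By (5) this includes all small fields.

For $\alpha>0$ we have $\kappa=\alpha$. For $\alpha<0$, the coefficients $u_j$ with $j<k$ are $O(\alpha)$, so (6) gives

$$m_s^{2k-2}\sim|\alpha|/u_k,\qquad \kappa\sim\frac{\det H}{H_{tt}}=\Psi''(m_s)\sim(2k-2)|\alpha|.$$

As $n^c=(0,1)$, Theorem 3 yields

$$\tau\sim\frac1{\gamma_c\kappa},\qquad \chi_s'(0)\sim\frac\beta\kappa,\qquad \lim_{\omega\to0}\frac{\chi_s''(\omega)}\omega\sim\frac{\beta}{\gamma_c\kappa^2}. \tag{21}$$

The constant $\gamma_c$ is the same on both sides. The ratio of paramagnetic to antiferromagnetic amplitudes is therefore exactly $2k-2$ for $\tau$, and $(2k-2)^2$ for the low-frequency staggered absorption.

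The direct response behaves differently on the two sides. For $\alpha>0$ the matrix $N$ is diagonal, so $n_t=0$ and $\chi_t$ contains no slow mode.

For $\alpha<0$ and $B\neq0$ we have $H_{st}\sim\Phi_{sst}m_s$ and $1/\tau=O(m_s^2)$. Hence $n_t\sim-N_{st}/N_{tt}\sim-\rho m_s$, and

$$\chi_t(\omega)=\frac{\Delta\chi_t}{1+i\omega\tau}+\chi_t^{\rm reg}(\omega),\qquad \Delta\chi_t\sim\frac{\beta\rho^2}{(2k-2)\,u_k^{1/(k-1)}}\,|\alpha|^{-1+1/(k-1)}. \tag{22}$$

At an ordinary critical point the finite static jump $\beta\rho^2/(2u_2)$ thus relaxes entirely with the diverging time $\tau$. The initial slope of the direct absorption is $\Delta\chi_t\,\tau+O(1)$, which diverges on the ordered side for every $k$.

At fixed $\omega\neq0$ one eventually enters the high-frequency region $|\omega|\tau\gg1$. The imaginary part of $H+i\omega\Lambda(i\omega)$ is $\omega\int\Omega(d\theta)/(1+\omega^2\theta^2)$, which is definite. By Theorem 1, both susceptibilities then stay finite and continuous through the transition.

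**Table 1.** Powers of $|\alpha|$ at the Néel line. The rows for the direct response require $B\ne0$.

| Quantity | Paramagnetic side | Ordered side, critical ($k=2$) | Ordered side, tricritical ($k=3$) |
|---|---|---|---|
| $\tau$ | $-1$ | $-1$ | $-1$ |
| $\chi_s'$, $\omega\to0$ | $-1$ | $-1$ | $-1$ |
| $\chi_s''/\omega$, $\omega\to0$ | $-2$ | $-2$ | $-2$ |
| $\Delta\chi_t$ | absent | $0$ | $-1/2$ |
| $\chi_t''/\omega$, $\omega\to0$ | bounded | $-1$ | $-3/2$ |
| $\chi_s,\chi_t$ at fixed $\omega\ne0$ | finite | finite | finite |

These results also describe finite systems without a boundary. Take two sublattices of $N$ sites each, with $N$ even. Join them by $z$ independent uniformly random perfect matchings of antiferromagnetic bonds. Inside each sublattice add $z'$ such matchings of ferromagnetic bonds. Set $B_s=0$.

**Theorem 4.** *Suppose $\Phi-\beta Bm_t$ attains its minimum only at $(m_t,\pm m_s)$, where $m_s=0$ is allowed, and that $H>0$ there. Then for every $\omega\ne0$ the equilibrium direct and staggered AC susceptibilities per site of the random lattice converge in probability, as $N\to\infty$, to the diagonal entries of (16).*

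The proof is in Appendix B.

## 5. Concluding Remarks

The two assumptions behind the Onsager treatment of metamagnetic relaxation have been proved for Glauber dynamics on the Bethe lattice. The rate coefficients are finite, nondegenerate and continuous at the transition, and the remaining variables relax on a bounded time scale. The staggered exponents $-1$ and $-2$ of Ref. [3] therefore hold without the mean-field approximation and without phenomenological input.

The analysis also gives the line shape with a uniform error bound, the amplitude ratios, the divergence of the direct absorption slope, and the behavior at multicritical and spinodal points. We have no closed form for $\Lambda$, but the finite-dimensional problems $\Lambda_R$ determine it with relative error $O(1/R)$.

The tree structure is essential in Lemma 2. Nothing is claimed for the cubic lattice, where nonclassical exponents are expected.

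## Appendix A

*Proof of Lemma 1.* (a) The matrix $\tilde Q_{xy}=\epsilon_x\epsilon_y\sqrt{v_xv_y}\,Q_{xy}$ acts on functions that are constant on each sublattice as a symmetric $2\times2$ matrix congruent to $H$. Its off-diagonal entry is strictly negative. Its lowest eigenvalue $\tilde\kappa\ge0$ is therefore simple, with a positive eigenvector $f$ that depends continuously on the state.

For a directed bond put $\phi_{px}=(f_x-|r_{px}|f_p)/(1-r_{px}^2)$. Then $\phi_{px}+|r_{px}|\phi_{xp}=f_x$. Also, by (4), $(\tilde Qf)_x=f_x-\sum_{y\sim x}|r_{xy}|\phi_{xy}$. Combining these,

$$\phi_{px}=\tilde\kappa f_x+\sum_{y\sim x,\ y\ne p}|r_{xy}|\,\phi_{xy}. \tag{A1}$$

On ferromagnetic bonds $\phi>0$, since $f_x=f_p$. Suppose $\phi_{px}\le0$ on an antiferromagnetic bond. Then $\phi_{xp}>0$, so $\phi_{xy}>0$ for every $y\sim x$, which contradicts (A1). Thus $c\le\phi\le C$.

Iterating (A1) bounds the sum of $|r_{xy}|$ over each level of a branch by $\max\phi/\min\phi$. If $\tilde\kappa>0$, each iteration gains a fixed factor smaller than one. The covariances are then absolutely summable. Since $Q$ inverts them, their sum is $H^{-1}$.

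(b) If $\tilde\kappa=0$, the kernel of $H$ is spanned by $b_x=\epsilon_x\sqrt{v_x}f_x$. This has opposite signs on the two sublattices, so $b_s>|b_t|$.

(c) We use the coupling of Ref. [9]. First,

$$\mathsf E[\psi^2|\sigma_p]=\mathsf E[\psi\xi|\sigma_p]=\tfrac12\,\mathsf E[\xi^2|\sigma_p]\,\big(\mathsf E[\psi|\sigma_p,\sigma_x=1]-\mathsf E[\psi|\sigma_p,\sigma_x=-1]\big).$$

Couple the two chains on $V$ started from $\sigma_x=\pm1$ optimally along each bond. A disagreement passes from $y$ to a child $y'$ with probability $|r_{yy'}|\sqrt{v_{y'}/v_y}$. By (a), the expected number of disagreements on $\partial_\ell$ is at most $C$.

Let $K_*=\max|K_{xy}|$. Changing one spin of $\partial_\ell$ changes the effective field on its parent by at most $2K_*$. Each further bond transmits the field through $u\mapsto\operatorname{artanh}(\tanh K\tanh u)$, whose slope is at most $\tanh K_*<1$ in modulus. So $\psi$ changes by at most $2K_*(\tanh K_*)^{\ell-1}$. Multiplying the two bounds proves (c). ∎

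## Appendix B

*Proof of Theorem 4.* Let $\Phi_{\min}=\min(\Phi-\beta Bm_t)$, and let $Z_N$ and $\mu_N$ be the partition function and Gibbs measure of the random lattice. We first identify local averages by a standard first-moment argument.

Ruozzi's theorem [21] states that, for a binary model with log-supermodular factors, $\ln Z$ is at least the Bethe approximation evaluated at any consistent family of site and bond marginals. The substitution $\sigma_x\to\epsilon_x\sigma_x$ makes all bonds ferromagnetic, so the theorem applies. Repeated bonds have bounded expected number and are negligible. Hence

$$Z_N\ge e^{-2N\Phi_{\min}-o(N)}\quad\text{with probability tending to one.} \tag{B1}$$

Now average over the matchings. By Stirling's formula, configurations with given site and bond frequencies contribute $e^{-2N\mathcal B+O(\ln N)}$ to the mean of $Z_N$. Here $\mathcal B$ is (3) minus $\beta Bm_t$, evaluated at those frequencies. For given site marginals, strict convexity makes the laws $\pi_{xy}$ its unique minimizers. There are polynomially many frequencies. So the mean of $Z_N$ is $e^{-2N\Phi_{\min}+O(\ln N)}$, and frequencies away from the optimal ones carry an exponentially small fraction of it.

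Given the spins and the frequencies, the matchings are independent and uniform subject to these constraints. Exploring a neighborhood of fixed radius reveals the tree Markov chain with those frequencies, up to an error $O(1/N)$. Switching two bonds changes the site average of a bounded local function of lattice and spins by $O(1/N)$. By Azuma's inequality, this average is exponentially concentrated.

Let $\mathcal A$ be the event that the average differs by more than a fixed amount from its value in each optimal state. The mean of $Z_N\mu_N(\mathcal A)$ is then at most $e^{-2N\Phi_{\min}-cN}$. Markov's inequality and (B1) give $\mu_N(\mathcal A)\to0$ in probability.

By the finite speed of propagation, the response (15) at fixed $t$ is the expectation of such a site average, up to an error that is small uniformly in $N$ when the radius is large. Its diagonal entries on the tree are the same for $\pm m_s$. Each diagonal entry $\mathcal R_N(t)$ therefore converges in probability to that of $\mathcal R(t)$, for every $t\ge0$.

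By reversibility, $\mathcal R_N(t)=\beta\int e^{-\lambda t}\nu_N(d\lambda)$ with $\nu_N$ a positive measure on $[0,\infty)$. Convergence of these Laplace transforms, including at $t=0$, implies weak convergence of $\nu_N$ to the corresponding entry of $\nu$. For $\omega\ne0$ the function $(\lambda+i\omega)^{-1}$ is bounded and continuous, and (18) completes the proof. ∎
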